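\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tg}{\mathbb T_\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\fy}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\lap}{\lessapprox}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}

\title[Periodic Zakharov system]{The periodic Zakharov system: the energy space and the range of Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

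\begin{abstract}
We prove that the Zakharov system on a three or four dimensional torus with arbitrary periods is locally well-posed in the energy space, and globally for small data. We also determine the Sobolev exponents for which the solution map is analytic: exactly for $d=2$, and up to two boundary segments for $d=3$ and $d\ge5$. For $d=4$ the known threshold $s>\frac34$ is lowered to $s>\frac23$. The proofs combine energy estimates, decoupling and the geometry of numbers.
\end{abstract}

\maketitle

\section{Introduction}

We consider the initial value problem
\begin{equation}\label{Z}
\left\{\begin{aligned}
&i\p_tu+\Delta u=\la nu,\qquad \p_t^2n-\Delta n=\Delta_\beta(|u|^2),\\
&(u,n,\p_tn)|_{t=0}=(u_0,n_0,n_1)\in H^{s,l}:=H^s\times H^l\times H^{l-1}
\end{aligned}\right.
\end{equation}
on $\Tg^d=\prod_{j=1}^d\R/2\pi\gamma_j\Z$. Here $u$ is complex and $n$ is real, $\gamma\in(0,\infty)^d$, $\la\in\mathbb C\setminus\{0\}$, and $\Delta_\beta=\sum\beta_j\p_j^2$ with $\beta\in\R^d\setminus\{0\}$. A general sound speed and general positive coefficients in $\Delta$, as allowed in \cite{K}, are removed by scaling. The system describes Langmuir waves in a plasma. The energy space is $H^{1,0}$, and the scaling-critical exponents of \cite{GTV} are $(s,l)=(\frac{d-3}2,\frac{d-4}2)$, so that $d=4$ is the energy-critical dimension.

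On $\R^d$, well-posedness in the energy space was proved in \cite{BC} for $d=2,3$; for $d=4$ see \cite{BGHN,CHN}. Candy, Herr and Nakanishi \cite{CHN} found the exact range of $(s,l)$ for analytic well-posedness when $d\ge4$, and lower dimensions are treated in \cite{CW,S}.

The periodic theory is less complete. After the one dimensional work of Takaoka \cite{Ta}, Kishimoto \cite{K} proved local well-posedness for $0\le s-l\le1$ under the condition $2s\ge l+1\ge1$ if $d=2$, and $2s\ge l+\frac d2>d-1$ if $d\ge3$. Kinoshita, Nakamura and Sanwal \cite{KNS} introduced Strichartz estimates on shells. On the line $l=s-\frac12$ they reached $s>\frac12$ for $d=3$, $s>\frac34$ for $d=4$ and $s>\frac{d-3}2$ for $d\ge5$. To our knowledge these are the best local results; see \cite{W1,W2} for recent work on smoothing and on the global problem for $d=2$. They do not include the energy space for any $d\ge3$.

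Our first result contains both of them. Put
\[
l_2=l_3=0,\qquad l_4=\tfrac16,\qquad l_d=\tfrac d2-2\quad(d\ge5).
\]

\begin{thm}\label{thm1}
For any $\la,\beta,\gamma$, the problem \eqref{Z} is locally well-posed in $H^{s,l}$, with a real-analytic solution map, if $-1\le s-l\le2$ and
\begin{alignat*}{3}
&l>l_d,&\qquad&2s>l+1+l_d&\qquad&(d\ge3),\\
&l\ge0,&&2s\ge l+1&&(d=2).
\end{alignat*}
\end{thm}

For $d=4$ and $l=s-\frac12$ the condition is $s>\frac23$. When $\la$ is real, as it is in the physical model, the wave may be rougher.

\begin{thm}\label{thm2}
Let $\la$ be real. For any $\beta,\gamma$, the problem \eqref{Z} is locally well-posed in $H^{s,l}$, with a continuous solution map, if
\begin{alignat*}{3}
-\tfrac12&<l\le0,&\qquad \tfrac12-l&<s<2+2l&\qquad&(d=2,3),\\
0&\le l\le\tfrac16,&\tfrac{17}{18}-\tfrac53l&<s<\tfrac{14}9+\tfrac83l&&(d=4).
\end{alignat*}
In particular it is locally well-posed in the energy space for $d=3$ and $d=4$.
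\end{thm}

In both theorems the solution is continuous with values in $H^{s,l}$, and is unique in a class specified in the proof. For $d\ge3$, every subcritical $l$ is now admitted for an interval of values of $s$.

\begin{cor}\label{cor}
Let $d=3$ or $4$, $\la=1$ and $\beta=(1,\dots,1)$. If the data are small in $H^{1,0}$ and $\widehat{n_1}(0)=0$, then the solution is global and bounded in $H^{1,0}$.
\end{cor}

The next statement shows how far Theorem \ref{thm1} can be improved.

\begin{thm}\label{thm3}
Let $d\ge2$. If the solution map extends to a $C^2$ map from a neighborhood of $0$ in $H^{s,l}$ to $C([-T,T];H^{s,l})$, then
\[
-1\le s-l\le2,\qquad l\ge\max\{0,\tfrac d2-2\},\qquad 2s\ge l+1+\max\{0,\tfrac d2-2\}.
\]
\end{thm}

With $0$ in place of the maxima this is \cite[Theorem 1.2]{K}, and on the line $l=s-\frac12$ the rest is in \cite{KNS}. Thus Theorem \ref{thm1} is optimal for $d=2$. For $d=3$ and $d\ge5$ it is optimal up to the borders $l=l_d$ and $2s=l+1+l_d$. Moreover, the solution map of Theorem \ref{thm2} is not $C^2$ when $l<0$. We do not settle analyticity on those two borders, nor whether $l_4$ can be replaced by $0$ in Theorem \ref{thm1}.

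Section \ref{sec2} contains the function spaces and linear estimates, and Section \ref{sec3} the trilinear estimates. The three theorems are proved in Sections \ref{sec4}--\ref{sec6}. An estimate with exponent $a+$ is meant to hold with $a+\e$ for every $\e>0$. Constants may depend on $\e$, on the exponents and on $d,\la,\beta,\gamma$.

Let us describe the method. A wave of frequency $M$ changes the time frequency of $u$ by $O(M)$, which confines the main interactions to thin shells \cite{K,KNS}. For $d=3$ and $d\ge5$, the part $0\le s-l\le1$ of Theorem \ref{thm1} rests on the shell estimate of \cite{KNS} and is essentially due to those authors. The rest of the strip is reached by differentiating in time, as in \cite{OT}, and by a normal form, as in \cite{GN}.

For $d=4$ we insert the angular square function $S$ of the wave $w$:
\begin{equation}\label{holder}
\iint|u|^2|w|\le\Big(\iint|u|^{10/3}\Big)^{1/2}\Big(\iint|u|^2S^2\Big)^{1/6}\Big(\iint\frac{|w|^3}S\Big)^{1/3}.
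\end{equation}
The last factor is bounded by a form of refined decoupling (see \cite{GIOW}, and \cite{H} for the cone). The middle one leads to Weyl sums over thin plates. We treat these by the method of Eskin, Margulis and Mozes \cite{EMM}, which was applied to theta sums in \cite{BGHM}.

For Theorem \ref{thm2} we do not regard $nu$ as a perturbation. The dispersive norms of $u$ are bounded by its Sobolev norms with a loss of derivatives, and the Sobolev norms are controlled by energy identities. This scheme is in the spirit of \cite{BGT,IKT}. The loss can be afforded because $n$ varies slowly on the time scale of $u$.

\section{Function spaces, linear estimates}\label{sec2}

With $w=n+i\LR\nabla^{-1}\p_tn$, the system becomes
\begin{equation}\label{Z'}
i\p_tu+\Delta u=\la nu,\qquad i\p_tw-\LR\nabla w=-\LR\nabla^{-1}\big(\Delta_\beta|u|^2+n\big),\qquad n=\operatorname{Re}w.
\end{equation}
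We work on $[0,T]$ with $T\le1$; negative times are treated in the same way. Functions on $[0,T]$ are extended by zero, and $\iint$ denotes integration over $\R\times\Tg^d$. A \emph{free wave} is a function $e^{-it\LR\nabla}\fy$, and $\mathcal IG=\int_0^te^{-i(t-t')\LR\nabla}G(t')\,dt'$.

Let $\Lambda=\prod\gamma_j^{-1}\Z$, and let $P_A$ be the Fourier projection onto $A\cap\Lambda$. For dyadic $N\ge1$, $f_N=P_Nf$ is the projection onto $\{N\le1+\max_j|k_j|<2N\}$. These operators are uniformly bounded on $L^p$ for $1<p<\infty$. We say that $f$ has \emph{frequency} $N$ if $f=f_N$.

Fix $\eta\in C_0^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Let $Q_{\le L}$ have symbol $\eta((\tau+|k|^2)/L)$, and put $Q_{>L}=1-Q_{\le L}$, $Q_L=Q_{\le L}-Q_{\le L/2}$. The \emph{modulation} is $|\tau+|k|^2|$ for Schr\"odinger functions and $|\tau+\LR k|$ for waves. We also fix a Schwartz function $\psi(t)$, positive on $[-1,2]$, with $\widehat\psi$ supported in $[-1,1]$.

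\begin{defn}
For $g(t)=e^{-it\Delta}f(t)$, let
\[
\|f\|_{V^p}=\sup_t\|g(t)\|_{2}+\sup_{t_0<t_1<\cdots}\Big(\sum_i\|g(t_{i+1})-g(t_i)\|_2^p\Big)^{1/p}.
\]
Define $V^2_W$ in the same way with $g=e^{it\LR\nabla}f$. For a parameter $0\le\ka\le1$, put
\[
\|f\|_{(N)}=\|f\|_{V^2}+N^{\ka/2}\|Q_{\le N}f\|_{L^\infty L^2},\qquad
\|F\|_{(N)}^*=\sup_{\|v\|_{(N)}\le1}\Big|\iint F\bar v\Big|.
\]
The norms of $X^s$, $Z^s$ and $W^s$ are the $\ell^2_N$ norms of $N^s\|f_N\|_{(N)}$, $N^s\|f_N\|^*_{(N)}$ and $N^s\|f_N\|_{V^2_W}$, respectively.
\end{defn}

We use the following facts from \cite[Section 2]{HHK}, and their analogues for waves. The operators $Q_{\le L}$ are uniformly bounded on $V^p$ and on $L^qL^2$, and
\begin{equation}\label{mod}
\|Q_{>L}f\|_{L^2L^2}\lec L^{-1/2}\|f\|_{V^2},\qquad \|Q_Lf\|_{V^2}\lec L^{1/2}\|f\|_{L^2L^2}.
\end{equation}
If $p<q<\infty$, then on a bounded interval each $f\in V^p$ equals a.e.\ a sum $\sum c_jf^j$ with $\sum|c_j|\lec\|f\|_{V^p}$. Here each $f^j$ is a \emph{$q$-atom}, that is, a function $\sum_I1_Ie^{it\Delta}\fy_I$ with disjoint intervals $I$ and $\sum\|\fy_I\|_2^q\le1$. In particular, $L^q_t$ estimates with $q>2$ pass from free solutions to $V^2$.

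If the intervals $I$ of length $K^{-1}$ partition an interval $J$, the definition gives
\begin{equation}\label{loc}
\|1_Jf\|_{V^2}^2\lec\sum_I\|1_If\|_{V^2}^2\lec\|f\|_{V^2}^2+K\|f\|_{L^2(J;L^2)}^2.
\end{equation}
By \eqref{mod} we also have
\begin{equation}\label{L2}
\|f\|_{L^2(J;L^2)}\lec N^{-\ka/2}\|f\|_{(N)}\qquad(|J|\lec1).
\end{equation}

\begin{lem}\label{duh}
If $i\p_tu+\Delta u=F$ on $[0,T]$ and $F_N\in L^1L^2$, then
\[
\|u_N\|_{(N)}\lec N^{\ka/2}\|u_N\|_{L^\infty L^2}+\|F_N\|^*_{(N)}.
\]
For $\ka=0$ the first term may be replaced by $\|u_N(0)\|_2$. The same holds in $V^2_W$ for the wave equation.
\end{lem}

\begin{proof}
Let $d_i$ be the increments of $e^{-it\Delta}u_N$ along a partition of $[0,T]$, and let $A^2=\sum\|d_i\|_2^2$. Testing with $v=\sum1_{[t_i,t_{i+1})}e^{it\Delta}d_i$, we get
\[
A^2=\Big|\iint F_N\bar v\Big|\lec\|F_N\|_{(N)}^*\big(A+N^{\ka/2}\max_i\|d_i\|_2\big).
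\]
Since $\|d_i\|_2\le\min\{A,2\|u_N\|_{L^\infty L^2}\}$, the claims follow.
\end{proof}

Put $r=\frac83$ for $d=4$, and $r=\frac{d+1}2$ otherwise. For $d\ge3$ let
\[
a_\ka=\max\{l_d-\tfrac\ka r,\ \tfrac d2-2\},\qquad \rho=1+a_\ka.
\]
For $d=2$ we only use $\ka=0$, and we put $a_0=0$, $\rho=\frac12$.

\begin{lem}\label{inf}
Let $1\le K\lec N$, let $B$ run over a tiling of $\R^d$ by cubes of side $K$, and let $|J|\lec1$. Then
\[
\Big\|\Big(\sum_B\|P_Bf\|_{L^\infty_x}^2\Big)^{1/2}\Big\|_{L^2(J)}\lec K^{\rho+}\|f\|_{(N)}.
\]
\end{lem}

\begin{proof}
Let $G(t)=\sup_x|\sum_{m\in\Z}\eta(m/K)e^{i(mx-2\pi tm^2)}|$. Weyl's inequality, in the form used in \cite{B}, states that $G(t)\lec Kq^{-1/2}(1+K|t-a/q|^{1/2})^{-1}$ when $(a,q)=1$, $q\le K$ and $|t-a/q|\le(qK)^{-1}$. Hence $\|G\|_{L^4(0,1)}\lec K^{\frac12+}$. We also have the dispersive bound
\begin{equation}\label{disp}
G(t)\lec\min\{K,|t|^{-1/2}\}\qquad(|t|\lec K^{-1}).
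\end{equation}
The frequency-localized Schr\"odinger kernel is a product of $d$ such sums. By $TT^*$ and Galilean invariance, the norm of $e^{it\Delta}P_B:L^2\to L^2(J;L^\infty)$ is therefore $O(K^{\frac12+})$ for $d=2$ and $O(K^{\frac d2-1+})$ for $d\ge4$. Interpolation with Bernstein's inequality replaces $L^2_t$ by $L^{2+}_t$. Minkowski's inequality and the atomic decomposition then give the claim.

For $d=3$ the same argument with \eqref{disp} gives $K^{\frac12+}\|1_If\|_{V^2}$ on intervals $I$ of length $K^{-1}$. Summing by \eqref{loc} and \eqref{L2}, we obtain $K^{1-\frac\ka2+}\|f\|_{(N)}$.
\end{proof}

We recall the decoupling theorem \cite[Theorems 1.1 and 1.2]{BD}. Let $\Sigma$ be a compact smooth hypersurface in $\R^d$ with positive definite second fundamental form, or the truncated light cone in $\R^{d+1}$. Divide it into caps, respectively sectors, of width $\delta^{1/2}$. If $\widehat{F_j}$ is supported in the $O(\delta)$-neighborhood of the $j$-th piece, then
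\[
\Big\|\sum F_j\Big\|_p\lec_\e\delta^{-\e}\Big(\sum\|F_j\|_p^2\Big)^{1/2},\qquad2\le p\le p_d:=\frac{2(d+1)}{d-1}.
\]
The constant is uniform over compact families of surfaces. By standard arguments the inequality also holds for cylinders over $\Sigma$, for periodic functions, and on balls of radius $\delta^{-1}$ with rapidly decaying weights on the right.

An \emph{$(M,N)$-cap} is a subset of $\{k\in\Lambda:\LR k\sim N\}$ of diameter $O(M)$ on which $|k|^2$ varies by $O(M)$. We put $D=1+M/N$, and write $A\lap B$ for $A\lec D^CM^{0+}B$. A cap splits into $O(D^C)$ caps with $M$ replaced by $cM/D$. Hence we may assume $N\gg M\gg1$ when proving such estimates, sets of bounded cardinality being trivial.

The first estimate below is the shell estimate of \cite{KNS}. We include a short proof.

\begin{lem}\label{cap}
If $d\ge3$ and $\widehat\fy$ is supported in an $(M,N)$-cap, then
\[
\|e^{it\Delta}\fy\|_{L^{p_d}([0,1]\times\Tg^d)}\lap\|\fy\|_2,\qquad\|\fy\|_4^2\lap M^{\frac d2-1}\|\fy\|_2^2.
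\]
\end{lem}

\begin{proof}
Take $k_*$ in the cap and write $k-k_*=(\xi,\zeta)$, with $\zeta$ the component along $k_*$. Then $\zeta=(|k_*|^2-|\xi|^2)^{1/2}-|k_*|+O(M/N)$. In the variables $(\xi/M,N\zeta/M^2)$ the cap lies within $O(M^{-1})$ of a uniformly curved surface. At each time we may thus decouple it into pieces of diameter $O(M^{1/2})$.

Move $k_*$ into one piece. On that piece $\zeta=O(1)$ and $|k-k_*|^2=|\xi|^2+O(1)$. After a Galilean transformation and multiplication by $\psi$, decoupling for the cylinder over the paraboloid in $(\xi,\tau)$ reduces us to unit cubes. This proves the first estimate.

Each piece has $O(M^{(d-1)/2})$ points, so the first decoupling also gives $\|\fy\|_{p_d}\lap M^{1/p_d}\|\fy\|_2$. The cap has $O(M^{d-1})$ points, so $\|\fy\|_\infty\lap M^{(d-1)/2}\|\fy\|_2$. H\"older's inequality gives the second estimate.
\end{proof}

The next two lemmas are used only for $d=4$. For a lattice $\cL$, let $\mathsf n(\cL)$ be the number of its points in the unit ball. The number of lattice points in a symmetric convex body changes by a bounded factor under a bounded dilation, and it controls the number in any translate. We use this without comment. Define elements of $SL_2(\R)$ by $\mathsf a_R(x_1,x_2)=(Rx_1,x_2/R)$ and $\mathsf u_y(x_1,x_2)=(x_1+yx_2,x_2)$, so that $\mathsf a_R\mathsf u_y=\mathsf u_{R^2y}\mathsf a_R$.

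\begin{lem}\label{emm}
Let $SL_2(\R)$ act diagonally on at most three factors of $(\R^2)^m$, and trivially on the others. For every lattice $\cL\subset\R^{2m}$ and $R\ge1$,
\[
\int_0^1\mathsf n(\mathsf a_R\mathsf u_y\cL)^{2/3}\,dy\lec R^{0+}\,\mathsf n(\cL)^{2/3}.
\]
\end{lem}

\begin{proof}
We follow \cite{EMM}. Let $A\ge2$ and $g_y=\mathsf a_A\mathsf u_y$. Direct integration gives $\int_{-2}^2|g_yv|^{-2}dy\lec|v|^{-2}$ for $v\in\R^2$, and hence for $v\in\mathbb C^2$. The exterior algebra of $\R^{2m}$ is a direct sum of representations on binary forms of degree at most $3$. Factoring such forms and using H\"older's inequality, we get
\begin{equation}\label{wedge}
\int_{-2}^2|g_yv|^{-2/3}dy\lec|v|^{-2/3}\qquad(0\ne v\in\textstyle\bigwedge^i\R^{2m}),
\end{equation}
uniformly in $A$.

Write $d(\Gamma)$ for the covolume of $\Gamma$ in its span, and let $\alpha_i(\cL)$ be the maximum of $1/d(\Gamma)$ over sublattices of rank $i$, with $\alpha_0=1$. By Minkowski's second theorem, $\mathsf n\sim\max_i\alpha_i$. Let $\Gamma_i$ be extremal for $\cL$, and $g_y\Gamma'$ for $g_y\cL$. If $\Gamma'\ne\Gamma_i$, we use
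\[
d(\Gamma_i\cap\Gamma')\,d(\Gamma_i+\Gamma')\le d(\Gamma_i)\,d(\Gamma')\le d(\Gamma')^2 .
\]
In either case, with $C_A\ge1$ and $|y|\le2$,
\[
\alpha_i(g_y\cL)\le d(g_y\Gamma_i)^{-1}+C_A\max_{j\ge1}\big(\alpha_{i-j}(\cL)\alpha_{i+j}(\cL)\big)^{1/2}.
\]
Put $\Phi=\max_iC_A^{-i(2m-i)}\alpha_i$. The value of $i(2m-i)$ exceeds the mean of its values at $i\pm j$ by $j^2\ge1$. So \eqref{wedge} gives $\int_{-2}^2\Phi(g_y\cL)^{2/3}dy\le C\Phi(\cL)^{2/3}$, with $C$ independent of $A$.

We iterate this $j$ times, using $g_{y_j}\cdots g_{y_1}=\mathsf a_{A^j}\mathsf u_{y_1+A^{-2}y_2+\cdots}$. This proves the estimate for $A^j\le R<A^{j+1}$ with constant $C'_AC^j$. It remains to take $A$ large.
\end{proof}

\begin{lem}[Strichartz estimate on plates]\label{plate}
Let $d=4$, $K\ge1$, $P\in\R^4$ with $|P|\ge K^2$, and
\[
\nu(P)=\#\{h\in\Lambda:|h|\le K,\ |h\cdot P|\le K^2\}.
\]
If $k_*\in\Lambda$ and $\widehat\fy$ is supported in $\{k_*+h:|h|\lec K,\ |h\cdot P|\lec K^2\}$, then
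\[
\|e^{it\Delta}\fy\|_{L^{8/3}([0,1];L^\infty)}\lec K^{0+}\nu(P)^{1/4}\|\fy\|_2.
\]
\end{lem}

\begin{proof}
We may take $k_*=0$. Put $q_R(h)=R^{-2}|h|^2+K^{-4}(h\cdot P)^2$, $B_R=\{q_R\le1\}$ and $\nu_R=\#(\Lambda\cap B_R)$, so that $\nu_K\sim\nu(P)$. Fix a smooth, nonnegative, positive definite radial function $f(|\cdot|)$ supported in the open unit ball of $\R^4$, with $f(0)=1$. Define
\[
\mathcal N_R(t)=\sum_{h,k\in\Lambda}f\big(q_R(h)^{1/2}\big)f\big(q_R(k)^{1/2}\big)e^{2\pi ith\cdot k}.
\]
Let $E$ be any subspace spanned by lattice vectors and containing $\Lambda\cap B_R$, and let $\Gamma=\Lambda\cap E$. Poisson summation over $k\in\Gamma$ gives
\begin{equation}\label{poisson}
\mathcal N_R(t)\sim\frac{|B_R\cap E|}{d(\Gamma)}\,\#\big\{(h^*,h)\in\Gamma^*\times\Gamma:\ h^*+th\in(B_R\cap E)^\circ,\ h\in B_R\big\}.
\end{equation}
Here $\Gamma^*$ is the dual lattice and $^\circ$ denotes the polar body, both taken in $E$.

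Let $\mathcal K(t,x)=\sum_ke^{-q_K(k)}e^{i(k\cdot x-t|k|^2)}$. Squaring, summing in $k$ by Poisson's formula, and using \eqref{poisson} with $E=\R^4$, we find
\[
|\mathcal K(t,x)|^2\le\sum_he^{-q_K(h)/2}\Big|\sum_ke^{-2q_K(k+h/2)}e^{-2ith\cdot k}\Big|\lec\mathcal N_K(t/\pi).
\]
By $TT^*$ and Young's inequality, it is enough to bound $\mathcal K$ in $L^{4/3}([-1,1];L^\infty)$ by $K^{0+}\nu_K^{1/2}$. Setting $\mathcal M_R=\mathcal N_R/\nu_R$, we thus need
\begin{equation}\label{moment}
\int_{-1}^1\mathcal M_K(t)^{2/3}dt\lec K^{0+}.
\end{equation}

For a small constant $R_0$ we have $\mathcal M_{R_0}=1$. The span $E$ of $\Lambda\cap B_R$ changes at most four times as $R$ increases from $R_0$ to $K$. For this choice of $E$ we have $\nu_R\sim|B_R\cap E|/d(\Gamma)$. In orthonormal coordinates depending only on $E$ and $P$, the semi-axes of $B_R\cap E$ all equal $R$, except for one of size $\sim\min\{R,K^2/|P_E|\}$. Here $P_E$ is the projection of $P$ onto $E$. If $E=\R^4$, this last semi-axis is $\sim K^2/|P|$ for all $R\ge R_0$.

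Hence $[R_0,K]$ splits into $O(1)$ intervals $[R_1,R_2]$ with the following properties. In the interior $E$ is fixed, \emph{at most three} semi-axes $\ell_i(R)$ are $\sim R$, and the others are comparable to a constant $\lec R_1$. We replace the $\ell_i$ by these values. Then \eqref{poisson} reads
\[
\mathcal M_R(t)\sim\mathsf n\Big(\big(\textstyle\bigoplus_i\mathsf a_{\ell_i(R)}\mathsf u_t\big)(\Gamma^*\times\Gamma)\Big).
\]
This persists at the endpoints, since $\mathcal N_R$ is continuous in $R$ and $\nu_R$ jumps by bounded factors.

Passing from $(R_1,t)$ to $(R_2,t+yR_1^{-2})$ with $0\le y\le1$ applies $\mathsf a_{R_2/R_1}\mathsf u_y$ to at most three factors, and a bounded unipotent map to the others. By Lemma \ref{emm},
\[
\int_0^1\mathcal M_{R_2}(t+yR_1^{-2})^{2/3}dy\lec K^{0+}\mathcal M_{R_1}(t)^{2/3}.
\]
We integrate over bounded intervals in $t$ and apply this $O(1)$ times to get \eqref{moment}.
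\end{proof}

\section{Trilinear estimates}\label{sec3}

\subsection{Estimate for free solutions}

\begin{lem}\label{square}
Let $d=4$, $\e>0$, and let $w$ be a free wave of frequency $N_0$ with $\|w(0)\|_2=1$. There are functions $G_\Theta(t,x)\ge0$, each with spatial Fourier support in a tube of length $O(N_0)$ and radius $O(N_0^{1/2})$ centered at $0$, such that $S=(\sum G_\Theta)^{1/2}$ satisfies
\[
\sup_t\|S(t)\|_2^2\lec N_0^\e,\qquad\iint\frac{|\psi w|^3}S\lec N_0^\e.
\]
\end{lem}

\begin{proof}
Fix a large integer $m$ and put $A=N_0^{1/(2m)}$, $F=\psi w$. Take nested partitions of frequency space into sectors $\Omega$ of aperture $\sim A^{-i}$, $0\le i\le m$. Denote the finest ones by $\Theta$, and discard those with $F_\Omega:=P_\Omega F=0$.

The spacetime Fourier support of $F_\Omega$ lies within $O(1)$ of the cone. It is contained in a box $\Box_\Omega$ centered at $0$, with sides $\sim N_0$, $A^{-i}N_0$ (three times) and $A^{-2i}N_0$. Let $|y|_\Omega=\sup_{\zeta\in\Box_\Omega}|y\cdot\zeta|$. Then $|y|_\Theta\lec|y|_\Omega$ for $\Theta\subset\Omega$. With $z=(t,x)$, define
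\[
G_\Theta(z)=|\Box_\Theta|\int_{\R^5}|F_\Theta(z+y)|^2(1+A^{-2}|y|_\Theta)^{-10}dy,\qquad S_\Omega^2=\sum_{\Theta\subset\Omega}G_\Theta.
\]
The support property is clear, and $\|S(t)\|_2^2\lec A^{10}$. Also $|F_\Theta|^2\lec G_\Theta$, by the Fourier support of $F_\Theta$. For $\Omega'\subset\Omega$, the values $S_{\Omega'}(z+y)$ and $S_{\Omega'}(z)$ differ by a factor at most $C(1+A^{-2}|y|_\Omega)^5$.

Let $\Omega'$ run over the children of $\Omega$, and put
\[
x_{\Omega'}^3=\int|F_{\Omega'}(z+y)|^3(1+A^{-2}|y|_\Omega)^{-100}dy.
\]
We apply Lorentz rescaling and local cone decoupling with $\delta=A^{-2}$, $p=3<p_4$, and then H\"older's inequality:
\[
\int_{|y|_\Omega\le A^2}|F_\Omega(z+y)|^3dy\lec A^{\e}\Big(\sum x_{\Omega'}^2\Big)^{3/2}\le A^\e S_\Omega(z)\sum\frac{x_{\Omega'}^3}{S_{\Omega'}(z)}.
\]
Dividing by $S_\Omega(z)$ and integrating in $z$ gives
\[
\iint|F_\Omega|^3/S_\Omega\lec A^\e\sum_{\Omega'}\iint|F_{\Omega'}|^3/S_{\Omega'}.
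\]
After $m$ steps we reach $\sum_\Theta\iint|F_\Theta|^3G_\Theta^{-1/2}\lec\iint|F|^2\lec1$. We take $m\ge5/\e$.
\end{proof}

\begin{lem}\label{weight}
Let $S$ be as above with $N_0\le M$, and let $\widehat\fy$ be supported in an $(M,N)$-cap. For every interval $I\subset[0,1]$,
\[
\int_I\int|e^{it\Delta}\fy|^2S^2\lap M|I|^{1/4}\|\fy\|_2^2\,\sup_t\|S(t)\|_2^2.
\]
\end{lem}

\begin{proof}
We reduce to $N\gg M=:K^2$. Each of the tubes in Lemma \ref{square} is then covered by $O(D^C)$ tubes of length $K^2$ and radius $K$. Cut the cap into pieces $b$ by cubes of side $K$, choose $k_b\in b$, and put $\nu_b=\nu(k_b)\lec K^3$. We claim that, for any tube $\mathcal T$ of these dimensions,
\begin{equation}\label{tube}
\sum_{b\cap\mathcal T\ne\emptyset}\nu_b^{1/2}\lec K^{2+}.
\end{equation}

Let $\omega$ be the direction of $\mathcal T$. For the pieces in the sum, $k_b=P+jK\omega+O(K)$ with a fixed $P\perp\omega$. The integer $j$ lies in an interval of length $O(K)$, and each value occurs $O(1)$ times. Since $|k_b|^2=|P|^2+j^2K^2+O(KN)$, the number $j^2$ lies in an interval of length $O(N/K)$.

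If $|P|\ll N$, then $|j|\sim N/K$. There are then $O(1)$ pieces, and \eqref{tube} follows. Otherwise $j$ lies in two intervals of length $O(H)$, where $H=\min\{K,(N/K)^{1/2}\}$. On each of them we relabel so that $k_b=k_*+jK\omega+O(K)$ with $|j|\lec H$. Here $|k_*|\sim N$, and $k_*$ makes an angle $\sim1$ with $\pm\omega$.

A vector $h$ counted by $\nu_b$ satisfies $|h|\le K$ and $|h\cdot k_*+jKh\cdot\omega|\lec K^2$. It is therefore counted $O(K/\LR{h\cdot\omega})$ times, and $|h\cdot k_*|\lec HK^2$. There are $O(K^2(1+HK^2/N))$ such vectors with $h\cdot\omega$ in a given unit interval. Thus $\sum\nu_b\lec K^{3+}(1+HK^2/N)$, and
\[
\Big(\sum\nu_b^{1/2}\Big)^2\lec H\sum\nu_b\lec K^{0+}\big(HK^3+H^2K^5/N\big)\lec K^{4+}.
\]
This is \eqref{tube}.

Let $u=e^{it\Delta}\fy$ and $x_b(t)=\|P_bu(t)\|_\infty$. In $\int|u|^2G_\Theta\,dx$, two pieces $b,b'$ interact only if $b-b'$ meets the tube of $G_\Theta$. We use
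$2x_bx_{b'}\le x_b^2(\nu_{b'}/\nu_b)^{1/2}+x_{b'}^2(\nu_b/\nu_{b'})^{1/2}$
and \eqref{tube}, and sum over $\Theta$:
\[
\int|u(t)|^2S(t)^2dx\lap M\|S(t)\|_2^2\sum_b\nu_b^{-1/2}x_b(t)^2.
\]
On $b$ we have $(k-k_b)\cdot k_b=O(K^2)$. So Lemma \ref{plate} bounds the last sum in $L^{4/3}(0,1)$ by $K^{0+}\|\fy\|_2^2$. H\"older's inequality on $I$ finishes the proof.
\end{proof}

\begin{prop}\label{free}
Let $d\ge3$, and let $w$ be a free wave of frequency $N_0\le M$ with $\|w(0)\|_2=1$. There is a probability measure $\mu$ on $[0,1]$ such that
\[
\int_I\int|e^{it\Delta}\fy|^2|w|\lap M^{l_d}\mu(I)^{1/r}\|\fy\|_2^2
\]
for all intervals $I\subset[0,1]$ and all $\fy$ with $\widehat\fy$ supported in an $(M,N)$-cap. The measure may depend on the $\e$ implicit in $\lap$.
\end{prop}

\begin{proof}
We take for $\mu$ the average of Lebesgue measure and a probability measure $\mu_0$.

For $d\ne4$ we have $2/p_d+1/r=1$ and $\|w\|_{L^r([0,1]\times\Tg^d)}\lec M^{l_d}$. This bound is trivial for $d=3$. For $d\ge5$ it is the local wave Strichartz estimate \cite{KT}, which holds on the torus by finite speed of propagation. We use H\"older's inequality and Lemma \ref{cap}, with $d\mu_0$ proportional to $\|w(t)\|_r^r\,dt$.

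For $d=4$, let $d\mu_0$ be proportional to $(\int|w|^3S^{-1}dx)\,dt$. Inserting Lemmas \ref{cap}, \ref{square} and \ref{weight} into \eqref{holder} gives the factor $M^{1/6}|I|^{1/24}\mu_0(I)^{1/3}\lec M^{1/6}\mu(I)^{3/8}$.
\end{proof}

\subsection{Estimate for the high-high interactions}

In this subsection and the next, $w,u,v$ have frequencies $N_0,N_1,N_2$, and $w$ is supported in $-1\le t\le2$. The estimates also hold with $\bar w$ in place of $w$, by the same proofs.

\begin{prop}\label{hh}
Let $d\ge3$, $M\ge N_0$ and $D=1+M/\min\{N_1,N_2\}$. Then
\[
\Big|\iint wu\bar v\Big|\lap M^{a_\ka}\|w\|_{V^2_W}\|u\|_{(N_1)}\|v\|_{(N_2)}.
\]
If $d=4$, $\ka>\frac49$ and $u$ has modulation $\lec M$, then
\begin{equation}\label{gain}
\Big|\iint wu\bar v\Big|\lap M^{-\frac3{16}(\ka-\frac49)}\|w\|_{V^2_W}\big(\|u\|_{V^2}+N_1^{\ka/2}\|u\|_{L^\infty L^2}\big)\|v\|_{(N_2)}.
\end{equation}
\end{prop}

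\begin{proof}
Let $\|w\|_{V^2_W}=1$ and write $w=\psi\cdot(w/\psi)$. By \eqref{mod} and Bernstein's inequality, the part of $w/\psi$ with modulation above $M^{d+2}$ contributes $O(M^{-1}\|u\|_{V^2}\|v\|_{V^2})$. The remainder is a superposition $\int e^{it\sigma}w^\sigma d\sigma$ of modulated free waves, and $\int\|w^\sigma(0)\|_2\,d\sigma\lec\log(2M)$ by \eqref{mod}. So we may replace $w$ by $e^{it\sigma}\psi w'$, where $w'$ is a normalized free wave.

The spacetime Fourier support of this function has diameter $O(M)$. For $j\in\Z$ and cubes $B$ of side $M$, let $\Pi_{B,j}=P_B\,\chi(-i\p_t/M-j)$, where $\chi\in C_0^\infty$ and $\sum\chi(\cdot-j)=1$. By the Cauchy--Schwarz inequality the integral is $O([u][v])$, where
\[
[f]^2=\sum_{B,j}\iint|\psi w'||\Pi_{B,j}f|^2.
\]
We claim that, if $f$ has frequency $N\in\{N_1,N_2\}$, then
\begin{alignat}{2}
[f]^2&\lap M^{l_d-\ka/r}\big(\|f\|_{V^2}+N^{\ka/2}\|f\|_{L^\infty L^2}\big)^2&\quad&\text{for modulation}\lec M,\label{low}\\
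[f]^2&\lap M^{\frac d2-2}\|f\|_{V^2}^2&&\text{for modulation}\gec M/D.\label{high}
\end{alignat}
Splitting at $L=\frac12\min\{M,N\}$, for which $Q_{\le L}=Q_{\le L}Q_{\le N}$, then gives $[f]\lap M^{a_\ka/2}\|f\|_{(N)}$. This is the first assertion. For \eqref{gain} we note that $a_\ka=0$, and apply \eqref{low} to all of $u$.

To prove \eqref{low}, observe that $\Pi_{B,j}f$ only involves the frequencies $k\in B$ of $f$ with $|k|^2=-jM+O(M)$. These sets $\mathcal C$ are $(M,N)$-caps with bounded overlap. Moreover $|\Pi_{B,j}f|^2$ is bounded by the convolution in time of $|P_{\mathcal C}f|^2$ with a kernel of mass $O(1)$ which does not depend on $B,j$. By translation invariance and the decay of $\psi$, it suffices to estimate $\sum_{\mathcal C}\int_0^1\int|w'||P_{\mathcal C}f|^2$ for an arbitrary normalized $w'$.

Let $2/q=1-1/r$. For a $q$-atom, Proposition \ref{free} bounds this sum by
\[
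M^{l_d}\sum_I\mu(I)^{1/r}\|\fy_I\|_2^2\le M^{l_d}.
\]
Hence $[f]^2\lap M^{l_d}\|f\|_{V^p}^2$ for $2<p<q$. We use $\|f\|_{V^p}\lec\|f\|_{V^2}^{2/p}\|f\|_{L^\infty L^2}^{1-2/p}$ and $N\ge M/D$, and take $p$ close to $q$. This gives \eqref{low}.

For \eqref{high}, the spatial frequencies of $\Pi_{B,j}Q_Lf$ lie in $O(1+L/M)$ caps inside $B$. By Lemma \ref{cap}, Bernstein's inequality and \eqref{mod},
\[
[Q_Lf]^2\lec\sum_{B,j}\|\Pi_{B,j}Q_Lf\|_{L^2L^4}^2\lap\min\big\{(1+L/M)M^{\frac d2-1},M^{\frac d2}\big\}L^{-1}\|f\|_{V^2}^2.
\]
We sum the square roots over dyadic $L\gec M/D$.
\end{proof}

\subsection{Estimate for the high-low interactions}

\begin{prop}\label{hl}
If $N_2\ll N_1$, then
\[
\Big|\iint wu\bar v\Big|\lec N_1^{-1}N_2^{\rho+}\|w\|_{V^2_W}\|u\|_{(N_1)}\|v\|_{(N_2)}.
\]
The symmetric estimate holds if $N_1\ll N_2$.
\end{prop}

\begin{proof}
Write $w=\psi\cdot(w/\psi)$ again. One of $w/\psi$, $u$, $v$ must have modulation $\gec N_1^2$, and that factor gains $N_1^{-1}$ in $L^2L^2$ by \eqref{mod}. If it is $w/\psi$ or $u$, we put the other of these two in $L^\infty L^2$ and $\psi v$ in $L^2L^\infty$. If it is $v$, we decompose $w$ and $u$ into cubes $B$ of side $N_2$, which gives
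\[
\Big|\int wu\bar v\,dx\Big|\lec\|w\|_2\Big(\sum_B\|P_Bu\|_\infty^2\Big)^{1/2}\|v\|_2.
\]
In each case Lemma \ref{inf} with $K=N_2$ applies.
\end{proof}

\subsection{Summation}

\begin{prop}\label{tri}
Suppose that
\begin{equation}\label{abc}
b+c\ge0,\qquad a+b+c>a_\ka,\qquad a+\min\{b,c\}>-1.
\end{equation}
Then there is $\theta>0$ such that, for $w$ supported in $[0,T]$,
\[
\sum_{N_0,N_1,N_2}\Big|\iint w_{N_0}u_{N_1}\overline{v_{N_2}}\Big|\lec T^\theta\|w\|_{W^a}\|u\|_{X^b}\|v\|_{X^c}.
\]
Consequently,
\begin{equation}\label{bil}
\begin{aligned}
\|wu\|_{Z^{-c}}+\|\bar wu\|_{Z^{-c}}&\lec T^\theta\|w\|_{W^a}\|u\|_{X^b},\\
\|\mathcal I(u\bar v)\|_{W^{-a}}&\lec T^\theta\|u\|_{X^b}\|v\|_{X^c}.
\end{aligned}
\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] The third condition in \eqref{abc} is not needed for the terms with $N_1\sim N_2$.
\item[(ii)] If $\ka>0$, the estimates persist under small perturbations of $(b,c)$.
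\item[(iii)] If $\ka=0$, equality is allowed in the third condition. If $d=2$, it is also allowed in the second.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d\ge3$. After inserting the Sobolev weights, Proposition \ref{hh} with $M=N_0$ and Proposition \ref{hl} give the factors
\begin{alignat*}{2}
&N_0^{a_\ka-a-b-c+}(N_0/N_1)^{b+c}&\qquad&(N_0\lec N_1\sim N_2),\\
&N_2^{a_\ka-a-b-c+}(N_2/N_1)^{1+a+b}&&(N_2\ll N_1\sim N_0),
\end{alignat*}
and the symmetric one. We sum directly in the lowest frequency $N_{\min}$, and by the Cauchy--Schwarz inequality in the other two. This also gives (i).

Bernstein's inequality and \eqref{L2} give a second dyadic bound, with constant $T^{1/2}N_{\min}^{d/2}N_{\max}^{-\ka/2}$ before inserting the weights. A geometric mean with a small power of this bound yields the factor $T^\theta$. When $\ka>0$ it also leaves a negative power of $N_{\max}$ in every case, which gives (ii).

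If $\ka=0$ we may cut $u,v$ off to $[0,T]$. The norm to which Lemma \ref{inf} was applied in Proposition \ref{hl} is then also bounded with constant $T^{1/2}N_2^{d/2}$. So $T^\theta$ costs only a small power of $N_2$, and $1+a+b=0$ is allowed.

Let $d=2$. The high-low terms only need $a+b+c>-\frac12$, since $\rho=\frac12$. For $N_1\sim N_2$ we use \cite[Corollary 3.4, Propositions 3.5 and 3.8]{K}. For factors of modulations $L_0,L_1,L_2\ll N_1^2$, and with no frequency localization of $w$, these give
\[
\Big|\iint wu_{N_1}\overline{v_{N_2}}\Big|\lec(L_0L_1L_2)^{2/5}\|w\|_{L^2L^2}\|u_{N_1}\|_{L^2L^2}\|v_{N_2}\|_{L^2L^2}.
\]
If $\max L_j\gec N_1^2$, we use the constant $N_1\min L_j^{1/2}$ given by Bernstein's inequality. A piece of modulation $L\ge1$ has $L^2L^2$ norm at most $C\min\{T,L^{-1}\}^{1/2}$ times the variation norm. So the sum over the $L_j$ is bounded by $CT^\theta\|P_{\lec N_1}w\|_{W^0}\|u_{N_1}\|_{V^2}\|v_{N_2}\|_{V^2}$. This is summable when $b+c\ge\max\{0,-a\}$.

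Finally, \eqref{bil} follows by duality and Lemma \ref{duh}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

In this section $\ka=0$. Uniqueness holds among continuous solutions in $X^{\min\{s,l+1\}}\times W^{\min\{l,s\}}$.

\textbf{(I)} $l\le s\le l+1$. We apply \eqref{bil} with $(a,b,c)=(l,s,-s)$ to the first equation of \eqref{Z'}, and with $(-l-1,s,s)$ to the second. The term $\LR\nabla^{-1}n$ is $O(T\|w\|_{W^l})$ in $L^1H^l$. By Lemma \ref{duh}, the integral equations define a contraction on a ball of continuous functions in $X^s\times W^l$, for $T$ depending on the norm of the data. This map is polynomial over $\R$, so its fixed point is real-analytic in the data.

\textbf{(II)} $l+1<s\le l+2$. By (I) there is a solution in $X^{l+1}\times W^l$. Consider the linear problem
\[
i\p_tz+\Delta z=\la nz+\la(\p_tn)u,\qquad z(0)=i(\Delta u_0-\la n_0u_0),
\]
where $\p_tn=\LR\nabla\operatorname{Im}w$. Since $l>\frac d2-2$, there is $\delta>0$ such that
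\begin{equation}\label{prod}
H^l\cdot H^\sigma\subset H^{\min\{l,\sigma-2+\delta\}}\qquad(l+1\le\sigma\le l+2).
\end{equation}
In particular $z(0)\in H^{s-2}$. By \eqref{bil} with the triples $(l,s-2,2-s)$ and $(l-1,l+1,2-s)$, the problem has a unique solution $z\in X^{s-2}\cap CH^{s-2}$ for small $T$. It depends analytically on the data.

We have $z=\p_tu$. Indeed, this holds if $(w,u_0)$ is replaced by $(P_{\le N}w,P_{\le N}u_0)$ in the linear equations for $u$ and $z$, and the same estimates let us pass to the limit. Therefore $u=(1-\Delta)^{-1}(u+iz-\la nu)$. Iterating this identity finitely many times with \eqref{prod}, we express $u\in CH^s$ as a bounded polynomial in $(u,z,n)\in CH^{l+1}\times CH^{s-2}\times CH^l$.

\textbf{(III)} $s<l\le s+1$. The hypotheses give $s>1+l_d\ge\rho$, so by (I) there is a solution in $X^s\times W^s$. Since $\LR\nabla^{-1}n\in CH^l$, we only need $\mathcal I(|u|^2)\in CH^{l+1}$. For the terms $u_{N_1}\overline{u_{N_2}}$ with $N_1\sim N_2$, this follows from Proposition \ref{tri} (i).

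For the other terms, Lemma \ref{inf} and orthogonality give
\[
\|f_Mu_K\|_{L^pL^2}\lec\min\{M,K\}^{\rho+}\|f_M\|_{L^qL^2}\|u_K\|_{V^2},\qquad(p,q)=(2,\infty),\ (1,2).
\]
As $s>\rho$, the first case shows that $nu\in L^2H^s$.

Write $u=e^{it\Delta}g$ and integrate by parts in $\mathcal I(u_N\overline{u_{\ll N}})$ and $\mathcal I(u_{\ll N}\overline{u_N})$. The phase $\phi=\LR{k_1-k_2}-|k_1|^2+|k_2|^2$ has size $N^2$, and $N^2/\phi$ is smooth at scale $N$. So the multiplier $1/\phi$ acts as a superposition of translations of the two factors, with total mass $O(N^{-2})$.

In the resulting integrals one factor $u$ is replaced by $nu$. By the second case above, their integrands sum to an element of $L^1H^{s+2}\subset L^1H^{l+1}$. The boundary terms are $O(N^{-2}\|u_N\|_{L^\infty L^2}\|u_{\ll N}\|_{L^\infty L^\infty})$ in $L^\infty L^2$. They sum in $CH^{l+1}$: for $s>\frac d2$ because $l\le s+1$, and for $s\le\frac d2$ because $2s>l+\frac d2-1$. All these expressions are bounded polynomials in $(u,w)$, so the dependence is analytic. \qed

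\section{Proof of Theorem \ref{thm2}}\label{sec5}

The case $d=2$ follows from $d=3$ by taking data independent of $x_3$. So let $d=3$ or $4$. With $\ka_0=r(l_d-l)$, the hypothesis reads $\frac12+l+\ka_0<s<2-\ka_0$, and $s=1$ satisfies it. Choose $\ka$ and $s_1$ with
\[
\ka_0<\ka<1,\qquad\tfrac12+l+\ka<\min\{s,1\},\qquad\max\{s,1\}<s_1<2-\ka.
\]
Then $l':=l+\frac\ka2>0$. We have $a_\ka<l$, except in the \emph{critical case} $(d,l)=(4,0)$, where $a_\ka=0$ and $\ka>\frac49$. For a small fixed $\e>0$ we write $\bar\sigma=\sigma-\frac\ka2-\e$.

Fix $w_*\in H^l$ and a small open ball $\mathcal U\subset H^l$ around it. We call $w\in C([0,T];H^l)$ \emph{admissible} if
\[
w=e^{-it\LR\nabla}w_0+m,\quad w_0\in\mathcal U,\quad\|m\|_{W^{l'}}\le1,\quad\p_tn=\LR\nabla\operatorname{Im}w,
\]
where $n=\operatorname{Re}w$. We choose $\e$, $\mathcal U$ and $T$ small, in this order. All estimates below are uniform over admissible $w$.

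\begin{lem}\label{loss}
Fix $\sigma\in[0,1]$. If $w$ is admissible and $u\in X^{\bar\sigma+\e}$ solves $i\p_tu+\Delta u=\la nu+F$ on $[0,T]$, then
\[
\|u\|_{X^{\bar\sigma}}\lec\|u\|_{L^\infty H^\sigma}+\|F\|_{Z^{\bar\sigma+\e}}.
\]
\end{lem}

\begin{proof}
We have $|\bar\sigma|<l+1$. Outside the critical case, the claim follows from Lemma \ref{duh} and \eqref{bil} with the triple $(l,\bar\sigma,-\bar\sigma)$.

Consider the critical case, and let $\delta>0$ be small. If $\mathcal U$ is small enough, then $w=w^\circ+w'$, where $w^\circ$ is a free wave with $|\la|\|w^\circ(0)\|_2\le\delta$ and $w'$ is bounded in $W^{l'}$. By Proposition \ref{tri} (ii), the term $u\operatorname{Re}w'$ is $O(T^\theta\|u\|_{X^{\bar\sigma}})$ in $Z^{\bar\sigma+\e}$. It can be included in $F$ and absorbed at the end. So we replace $\la n$ by $U=\la\operatorname{Re}w^\circ$, regarded as a function on the whole time axis.

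Let $Y=V^2\cap L^2L^4$, $u_K^\flat=Q_{\le2K}u_K$, $u_K^\sharp=u_K-u_K^\flat$, and
\[
x_K=\|u_K\|_{V^2}+K^{\ka/2}\|u_K\|_{L^\infty L^2},\qquad y_K=\|u_K^\sharp\|_Y.
\]
Put $R_N=P_NQ_{>2N}(i\p_t+\Delta)^{-1}$, $\overline N=\max\{K,N\}$ and $\varrho=\min\{K,N\}/\overline N$.

\emph{Step 1: bounds for $R_N$.} We claim that
\begin{align}
\|R_NG\|_Y&\lec\|G\|_{L^2L^{4/3}},\label{R1}\\
\|R_NG\|_Y&\lec L^{-1/2}\|G_N\|_{L^2L^2}\quad\text{if $G_N$ has modulation}\gec L\ge N^2,\label{R2}\\
\|R_NG\|_Y&\lec N^{0+}\|R_NG\|_{V^2}\lec N^{0+}\|G_N\|^*_{(N)}.\label{R3}
\end{align}
By \eqref{disp} and \cite{KT}, the homogeneous, dual and retarded Strichartz estimates for the endpoint space $L^2L^4$ hold at frequency $N$ on intervals of length $O(N^{-1})$, as in \cite{BGT}. The operator $R_N$ is convolution in time with $\chi(Nt)e^{it\Delta}P_N$. Here $\chi$ is a step function plus a smooth function, and it decays rapidly together with its derivatives. On each pair of intervals of length $N^{-1}$ we expand the smooth part in a Fourier series in $(t,t')$ and apply these estimates; the dual estimate bounds the increments in the $V^2$ norm. Summing by Schur's test and \eqref{loc} gives \eqref{R1}.

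The bound \eqref{R2} follows from \eqref{mod} and Bernstein's inequality. The first inequality in \eqref{R3} holds for any function of frequency $N$ and modulation $\gec N$. It follows from the $L^{2+}L^4$ estimate on the short intervals, \eqref{loc} and \eqref{mod}. The second follows by testing as in Lemma \ref{duh}, because $\|Q_{>2N}v\|_{(N)}\lec\|v\|_{V^2}$.

\emph{Step 2: an estimate without loss.} We claim that
\begin{equation}\label{sharp}
\|R_N(Uu_K^\sharp)\|_Y\lec\delta\varrho\,y_K.
\end{equation}
For $K\sim N$ this is \eqref{R1} and H\"older's inequality. Otherwise we may replace $U$ by its part of frequency $\sim\overline N$, whose time frequency is $O(\overline N)$. Split $u_K^\sharp=f+g$ smoothly in time frequency, so that $|\tau|\le2c\overline N^2$ for $f$ and $|\tau|\ge c\overline N^2$ for $g$, with $c$ small.

Let $K\ll N$. Then $P_N(Uf)$ has modulation $\gec N^2$, and $\|Uf\|_{L^2L^2}\lec\delta Ky_K$ by Bernstein's inequality. So \eqref{R2} applies. The function $g$ has modulation $\gec N^2$, hence $\|g\|_{L^2L^4}\lec KN^{-1}y_K$ by \eqref{mod}, and \eqref{R1} applies.

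Let $K\gg N$. Then $f$ has modulation $\gec K^2$, so
\[
\|P_N(Uf)\|_{L^2L^{4/3}}\lec N\|Uf\|_{L^2L^1}\lec\delta NK^{-1}y_K,
\]
and \eqref{R1} applies. Finally, $P_N(Ug)$ has modulation $\gec K^2$, and its $L^2L^2$ norm is $\lec N\|Ug\|_{L^2L^{4/3}}\lec\delta Ny_K$. So \eqref{R2} applies, and \eqref{sharp} is proved.

\emph{Step 3: the other terms gain regularity.} Call $K$ \emph{near} $N$ if $\varrho\ge\overline N^{-\zeta}$, where $\zeta>0$ is small depending on $\ka$. Write
\[
P_N(Uu)=\sum_{K\text{ near}}P_N(Uu_K^\sharp)+G_N.
\]
Thus $G_N$ consists of the terms $P_N(Uu_K^\flat)$ for near $K$, and $P_N(Uu_K)$ for all other $K$. To the former we apply \eqref{gain} with $M\sim\overline N$ and $D\lec\overline N^\zeta$, for each of the $O(\log 2\overline N)$ frequencies of $U$. To the latter we apply Proposition \ref{hl}, in which $\rho=1$. Times outside $[-1,2]$ are harmless, since there $u_K^\flat=-u_K^\sharp$ is $O(K^{-100}x_K)$ in $L^1L^2$. We obtain $\theta_1>0$, depending only on $\ka$, such that
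\[
\|G_N\|_{(N)}^*\lec g_N:=\delta N^{-\theta_1}\sum_K\varrho^{1-\ka/4}x_K.
\]
We also have $\|u_K^\sharp\|_{(K)}\le y_K$. So Propositions \ref{hh} and \ref{hl} give
\[
\|P_N(Uu)\|^*_{(N)}\lec\delta N^{0+}\sum_K\varrho\,y_K+g_N.
\]

\emph{Step 4: conclusion.} We apply $R_N$ to the equation for the extension of $u$ by zero. The jumps at $0$ and $T$ contribute $O(\|u_N\|_{L^\infty L^2})$ in $V^2$. By \eqref{R3}, \eqref{sharp} and Lemma \ref{duh},
\begin{align*}
y_N&\lec\delta\sum_K\varrho\,y_K+N^{\e/3}\big(g_N+\|F_N\|^*_{(N)}+\|u_N\|_{L^\infty L^2}\big),\\
x_N&\lec\delta N^{\e/3}\sum_K\varrho\,y_K+g_N+\|F_N\|^*_{(N)}+N^{\ka/2}\|u_N\|_{L^\infty L^2}.
\end{align*}
Multiply these by $N^{\bar\sigma+\e/3}$ and $N^{\bar\sigma}$ respectively, and take $\ell^2$ norms. These are finite whenever the right side of the lemma is. Both exponents have modulus at most $1-\frac\ka2$, and we may assume $\e\le\theta_1$. By Schur's test, the terms containing $\delta$ are absorbed if $\delta$ is small.
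\end{proof}

We shall use this lemma for finitely many values of $\sigma$. The reality of $\la$ enters in the next one.

\begin{lem}[Energy estimates]\label{energy}
Let $w$ be admissible, with bounded frequency support. Spatially smooth solutions of
\begin{equation}\label{lin}
i\p_tu+\Delta u=\la nu
\end{equation}
satisfy $\|u\|_{L^\infty H^\sigma}\lec\|u(t_0)\|_{H^\sigma}$ for $0\le\sigma\le s_1$ and $t_0\in[0,T]$.
\end{lem}

\begin{proof}
The $L^2$ norm is conserved. For $\sigma\in\{1,s_1\}$ we have $-l<\sigma<l+2$, and the Sobolev product estimate gives
\begin{equation}\label{form}
\|\la n(t)f\|_{H^{\sigma-2}}\le\tfrac12\|f\|_{H^\sigma}+C\|f\|_2.
\end{equation}
In the critical case we use here the splitting $w=w^\circ+w'$. Hence, for large $C'$,
\[
E(t)=\|\nabla u\|_2^2+\la\int n|u|^2+C'\|u\|_2^2\sim\|u(t)\|_{H^1}^2,
\]
and
\begin{equation}\label{dE}
E(t)-E(t_0)=\la\int_{t_0}^t\int(\p_tn)|u|^2.
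\end{equation}
Since $\ka<1$, the triple $(l-1,\bar1,\bar1)$ satisfies \eqref{abc}. By Proposition \ref{tri} and Lemma \ref{loss}, the right side of \eqref{dE} is $O(T^\theta\|u\|_{L^\infty H^1}^2)$. This proves the case $\sigma=1$, and interpolation gives $0\le\sigma\le1$.

Now let $\sigma=2-s_1\in(\ka,1)$, and let $v$ be another smooth solution of \eqref{lin}. Then
\[
\frac d{dt}\int(\p_tu)\bar v=-i\la\int(\p_tn)u\bar v.
\]
The triple $(l-1,\bar1,\bar\sigma)$ satisfies \eqref{abc}: its sum is $l+\sigma-\ka-2\e>l$, and $l+\bar\sigma>l'>0$. So the time integral of the right side is $O(\|u\|_{L^\infty H^1}\|v\|_{L^\infty H^\sigma})$. We may prescribe $v$ at any time. By duality and the bounds already proved,
\[
\|\p_tu\|_{L^\infty H^{s_1-2}}\lec\|\p_tu(t_0)\|_{H^{s_1-2}}+\|u(t_0)\|_{H^1}.
\]
Together with \eqref{lin} and \eqref{form}, this is the estimate in $H^{s_1}$. We interpolate once more.
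\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $b=\min\{s,1\}-\frac\ka2-\e$ and $c=-\frac\ka2-\e$. Then $b+c>\frac12+l$, $b>\frac12+l'$ and $c>-\frac12$. Hence the triples
\[
(-\tfrac12,b,c),\qquad(l,b,b),\qquad(-l'-1,b,b)
\]
satisfy \eqref{abc}.

\emph{Differences.} Let $u,u'\in X^b$ solve \eqref{lin} with admissible $w,w'$. Then $v=u-u'$ solves $i\p_tv+\Delta v=\la nv+F$ with $F=\la(n-n')u'$. We differentiate $\|P_{\le N}v\|_2^2$ and let $N\to\infty$. The contribution of $\la nv$ tends to zero, by the second triple and because $\la n$ is real. Therefore
\[
\|v\|_{L^\infty L^2}^2\lec\|v(0)\|_2^2+A\|v\|_{X^c},\qquad A:=T^\theta\|w-w'\|_{W^{-1/2}}\|u'\|_{X^b},
\]
by the first triple. That triple and Lemma \ref{loss} with $\sigma=0$ also give $\|v\|_{X^c}\lec\|v\|_{L^\infty L^2}+A$. Thus
\begin{equation}\label{diff}
\|u-u'\|_{L^\infty L^2\cap X^c}\lec\|u(0)-u'(0)\|_2+T^\theta\|w-w'\|_{W^{-1/2}}\|u'\|_{X^b}.
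\end{equation}

\emph{The linear flow.} Let $w$ be admissible and $u_0\in H^s$. For large $N$ the function $P_{\le N}w$ is admissible. By Lemmas \ref{loss} and \ref{energy}, the solutions of \eqref{lin} for $(P_{\le N}w,P_{\le N}u_0)$ are bounded in $L^\infty H^s\cap X^b$. By \eqref{diff} they converge in $CL^2$. The limit $u[w,u_0]$ is the unique solution of \eqref{lin} in $X^b$, and
\[
\|u[w,u_0]\|_{L^\infty H^s\cap X^b}\lec\|u_0\|_{H^s}.
\]
If $u_0\in H^{s_1}$, the solution is also bounded in $H^{s_1}$. By interpolation with \eqref{diff}, it then lies in $CH^s$ and depends continuously there on $w\in W^{-1/2}$. By density and the uniform bound, $u[w,u_0]\in CH^s$ is jointly continuous in admissible $w\in W^{-1/2}$ and $u_0\in H^s$.

\emph{The fixed point.} Fix $w_0\in\mathcal U$. The set of $m$ for which $w$ is admissible is complete in the metric of $W^{-1/2}$. On this set define
\[
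\Psi(m)=i\,\mathcal I\LR\nabla^{-1}\big(\Delta_\beta|u[w,u_0]|^2+n\big).
\]
The source is real, so the constraint $\p_tn=\LR\nabla\operatorname{Im}w$ is preserved. By the third triple, $\|\Psi(m)\|_{W^{l'}}\lec T^\theta\|u_0\|_{H^s}^2+T$. By the first triple and \eqref{diff}, the Lipschitz constant of $\Psi$ in $W^{-1/2}$ obeys the same bound.

So $\Psi$ has a unique fixed point, for a time $T$ which is uniform over $w_0\in\mathcal U$ and bounded $u_0$. The same estimates show that $m\in W^{-1/2}$ is a Lipschitz function of $(u_0,w_0)\in L^2\times H^{-1/2}$. As $m$ is bounded in $W^{l'}$ and $l'>l$, it is continuous with values in $W^l$. This gives existence and continuous dependence in $C(H^s\times H^l)$.

Finally, consider any solution in $C(H^s\times H^l)\cap(X^b\times W^l)$. Its restrictions to subintervals are uniformly bounded in this class, since $b+\frac\ka2<s$. By the third triple, its wave part is admissible on a short interval, where it must coincide with the fixed point. Uniqueness in this class follows by continuation.
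\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The approximations of $u$ used above converge in $CH^1$, and in $X^{b'}$ for every $b'<b$. So \eqref{dE} passes to the limit by Proposition \ref{tri}. The mean of $\p_tn$ stays zero, and the wave equation gives
\[
\frac12\frac d{dt}\big(\|P_{\le N}n\|_2^2+\||\nabla|^{-1}P_{\le N}\p_tn\|_2^2\big)=-\int(P_{\le N}\p_tn)|u|^2.
\]
Letting $N\to\infty$, we see that
\[
\|u\|_{H^1}^2+\tfrac12\|n\|_2^2+\tfrac12\||\nabla|^{-1}\p_tn\|_2^2+\int n|u|^2
\]
is conserved. The last term is $O(\|n\|_2\|u\|_{H^1}^2)$ for $d\le4$. By continuity, small solutions stay small in $H^{1,0}$. The local theory with $w_*=0$ can therefore be iterated with a fixed time step.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

By \cite[Theorem 1.2]{K} we have $\max\{0,s-2\}\le l\le\min\{2s-1,s+1\}$. It remains to show that $l\ge\frac d2-2$ and $2s\ge l+\frac d2-1$. The second derivative of the solution map at the origin is bounded. Hence the quadratic iterates
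\begin{align*}
u^{(2)}(t)&=\int_0^te^{i(t-t')\Delta}\big[\cos(t'|\nabla|)n_0\cdot e^{it'\Delta}u_0\big]dt',\\
n^{(2)}(t)&=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}\Delta_\beta|e^{it'\Delta}u_0|^2dt'
\end{align*}
satisfy $\|u^{(2)}(t)\|_{H^s}\lec\|n_0\|_{H^l}\|u_0\|_{H^s}$ and $\|n^{(2)}(t)\|_{H^l}\lec\|u_0\|_{H^s}^2$ for $0\le t\le T$.

Let $\widehat{u_0}$ and $\widehat{n_0}$ be the indicator functions of
\begin{align*}
A&=\{k\in\Lambda:N\le|k|\le N+C\},\\
B&=\{k\in\Lambda:N\le|k|\le3N,\ |\textstyle\sum\beta_jk_j^2|\ge cN^2\}.
\end{align*}
For $C$ large and $c$ small we have $\#A\sim N^{d-1}$ and $\#B\sim N^d$, and a positive proportion of the pairs in $A\times A$ have their difference in $B$. Take $t=c'/N$ with $c'$ small. All the phases $t(|k_1|^2-|k_2|^2)$ and $t|k_1-k_2|$ with $k_1,k_2\in A$ are then small, so
\[
\sum_{k\in A}|\widehat{u^{(2)}}(t,k)|\gec N^{2d-3},\qquad\sum_{k\in B}|\widehat{n^{(2)}}(t,k)|\gec N^{2d-2}.
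\]
By the Cauchy--Schwarz inequality, the two bounds above imply
\[
N^{2d-3}\lec N^{l+\frac d2+d-1},\qquad N^{l+2d-2-\frac d2}\lec N^{2s+d-1}.
\]
Letting $N\to\infty$ gives the two conditions. \qed

\end{document}
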